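\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\TI}{\mathcal T_I}
\newcommand{\kk}{\mathbf k}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Barycentric subdivision and the three bar constructions of an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M. Livernet's theorem that the map from the
Ginzburg--Kapranov bar construction of an operad to the bar construction of
the category of trees factors through the levelization morphism, by an explicit
quasi-isomorphism. The three complexes come from three cones attached to a tree,
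and the three maps come from barycentric subdivision. The factorization then holds
for reasons of dimension. The same argument proves B. Fresse's theorem on
levelization and the Koszul property of the category of trees.
\end{abstract}
\maketitle

\section*{Introduction}

An operad $\cP$ has several bar constructions. The one of V. Ginzburg and
M. Kapranov \cite{GK} is indexed by trees. The one studied by C. Rezk \cite{Rezk},
S. Shnider and D. Van Osdol \cite{SVO} and B. Fresse \cite{Fr} treats $\cP$ as a
monoid for the composition product, and is indexed by trees with levels. B. Fresse
showed that a morphism $\Phi$ from the first to the second, called levelization,
is a quasi-isomorphism \cite[Theorem 4.1.8]{Fr}. A third construction treats $\cP$
as a module over the category of trees $\TI$, and receives an antisymmetrization
map $\bar\kappa$ from the first. The main theorem of M. Livernet's paper
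\cite[section 2.6]{Liv} provides an explicit quasi-isomorphism $\bar\psi$ such
that $\bar\psi\Phi=\bar\kappa$.

In \cite{Liv} this identity is obtained by removing an edge and following its
contribution through a double sum over linear extensions and permutations. That
$\bar\psi$ is a quasi-isomorphism is then deduced from Fresse's theorem and from
the Koszul property of $\TI$. Since then G. Heuts and I. Moerdijk \cite{HeM} have
found an elementary proof of Fresse's equivalence, in which the complex of
layerings of a tree is covered by cones with contractible intersections.
E. Hoffbeck and I. Moerdijk \cite[section 3]{HoM} compare the first construction
with the homology of the category of trees by means of a double complex. These
two arguments do not deal with $\bar\psi$ or with the factorization.

\medskip

Our aim is to prove the whole theorem from the definitions, with no computation
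of the composite $\bar\psi\Phi$. There are two observations. First, the complex
of layerings of a tree is itself a cone, and so all three bar constructions come
from free resolutions of a single $\TI$-module. Second, $\bar\kappa$ and
$\bar\psi$ are restrictions of the same operator $\beta$, while $\Phi$ is $\beta$
followed by the operation of taking minimal edges. The difference
$\bar\psi\Phi-\bar\kappa$ then vanishes because an acyclic complex has no cycles in
its top degree. The only result we quote is the comparison theorem for projective
resolutions. We obtain chain homotopy equivalences, over any commutative ring.

\medskip

The tools are classical. The operator $\beta$ is barycentric subdivision followed
by union, a formula familiar from the homology of lattices \cite{OS,Bj}, and the
top degree argument is the usual proof that a subdivision operator is unique
\cite[\S17]{Mun}. Our resolutions $K$ and $N$ are those of \cite{Liv}, and the
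contraction of $K$ appears in \cite{HoM}. The complex $L$ is the chain version of
the complex of layerings of \cite{HeM}. We describe it by the admissible cuts of
A. Connes and D. Kreimer \cite{CK}; see \cite{BBD} for layerings as sequences of
cuts, and \cite{St} for chains of antichains in a general poset. That levels
subdivide the space of trees is known from A. Robinson \cite{Rob} and M. Ching
\cite{Ch}. What we believe to be new is the description of the three maps by one
operator, and the resulting proof.

\medskip

Section \ref{S:res} builds and compares the three resolutions. In section
\ref{S:bar} we recognize the bar constructions and their comparison maps, and
obtain the main theorem \ref{T:main}. The Koszul property follows as corollary
\ref{C:Koszul}.

\medskip

\noindent{\bf Notation.} We fix a commutative ring $\kk$, for instance a field of
any characteristic, and a finite set $I$ with at least two elements. We write
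$\kk[E]$ for the free module on a set $E$, and $\epsilon(\sigma)$ for the sign of
a permutation $\sigma\in S_n$. A singleton $\{e\}$ is often written $e$.

\section{Three resolutions over the tree category}\label{S:res}

\subsection{The tree category and its modules}

The objects of $\TI$ are the isomorphism classes of rooted trees with leaves
labelled by $I$ in which each vertex has at least two inputs. A tree $t$ has a set
of vertices $V_t$ and a set of internal edges $E_t$. For each $F\subseteq E_t$
there is one morphism $t\to t/F$, which contracts the edges of $F$. The corolla
$c_I$ is the tree with no internal edge.

We name an internal edge by the set of leaves above it. Then $t$ is determined by
$E_t$, one has $E_{t/F}=E_t\setminus F$, and there is a morphism $t\to s$ exactly
when $E_s\subseteq E_t$. We write $e\leq f$ if $e$ lies on the path from $f$ to the
root. This means that $f\subseteq e$ as sets of leaves, so \emph{the order does not
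depend on the tree containing $e$ and $f$}. The set of minimal elements of
$A\subseteq E_t$ is denoted by $\min A$. The two vertices of $e$ are $e^-$ and
$e^+$, with $e^-$ nearer to the root.

A {\sl right module} is a contravariant functor from $\TI$ to $\kk$-modules, and a
{\sl left module} $M$ is a covariant functor to differential graded
$\kk$-modules. We write $F_*:M(t)\to M(t/F)$ for its structure maps. A right module
is {\sl free} if it is a sum of representable modules $\kk[\TI(-,s)]$. By the
Yoneda lemma free modules are projective, and
$\kk[\TI(-,s)]\otimes_{\TI}M=M(s)$. The left or right module with value $\kk$ at
$t$ and $0$ elsewhere is denoted by $b_t$, and $b_I=b_{c_I}$.

We use the comparison theorem \cite[Theorem 2.2.6]{Wei} in the following form:
\emph{a chain map between two projective resolutions of a module which lifts its
identity map is a chain homotopy equivalence.}

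\subsection{The three complexes are cones}

Let $W(t)$ be the exterior algebra with one generator of degree $1$ for each
non-empty subset of $E_t$. We write $[A_1,\ldots,A_n]$ for
$A_1\wedge\cdots\wedge A_n$, and call $A_1\cup\cdots\cup A_n$ the {\sl support} of
this bracket. A bracket with a repeated entry is zero. The differential is
$$d[A_1,\ldots,A_n]=\sum_{i=1}^n(-1)^i[A_1,\ldots,\widehat{A_i},\ldots,A_n].$$
The inclusions $W(t/F)\subseteq W(t)$ make $W$ a complex of right modules.

A {\sl cut} is a non-empty set of pairwise incomparable edges. For distinct cuts
we write $C\prec C'$ if every edge of $C'$ is greater than or equal to some edge of
$C$. The map $U\mapsto\min U$ is a bijection from the non-empty upper sets of $E_t$
to the cuts of $t$, and it turns $\supsetneq$ into $\prec$. In particular, if
$E_t\neq\emptyset$, then $\min E_t$ is the least cut.

\begin{defn}
The subcomplexes $K(t)$, $L(t)$ and $N(t)$ of $W(t)$ are spanned by the empty
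bracket and by the following brackets:
$$\begin{array}{lll}
K(t): & [e_1,\ldots,e_n], & \text{with } e_1,\ldots,e_n \text{ distinct edges},\\[2pt]
L(t): & [C_1,\ldots,C_n], & \text{with } C_1\prec\cdots\prec C_n \text{ cuts},\\[2pt]
N(t): & [A_1,\ldots,A_n], & \text{with } \emptyset\neq A_1\subsetneq\cdots\subsetneq A_n.
\end{array}$$
These brackets form bases, once an ordering of each set $\{e_1,\ldots,e_n\}$ is
chosen. For $X=K,L,N$, we denote by $\overline X(t)$ the span of the basis
elements of $X(t)$ whose support is all of $E_t$.
\end{defn}

\begin{lem}\label{L:res}
Each of $K$, $L$ and $N$ is a free resolution of the right module $b_I$.
\end{lem}

\begin{proof}
Let $X$ be one of them. The conditions defining $X(t)$ involve only the support of
a bracket and the order on it. Sorting the basis by support therefore gives
$X_n(t)=\bigoplus_{t\to s}\overline X_n(s)$, that is,
\begin{equation}\label{E:free}
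X_n=\bigoplus_{s\in\TI}\overline X_n(s)\otimes\kk[\TI(-,s)].
\end{equation}
So $X_n$ is a free right module. The complex $X(c_I)$ is $\kk$ in degree $0$. If
$t\neq c_I$, let $Z$ be any single edge, the least cut $\min E_t$, or the whole set
$E_t$, according as $X$ is $K$, $L$ or $N$. The map $h(x)=-Z\wedge x$ preserves
$X(t)$, and $dh+hd=\mathrm{id}$. Thus $X(t)$ is acyclic.
\end{proof}

\subsection{The subdivision operator}

\begin{defn}
The operators $\beta$ and $\mu$ on $W(t)$ are the identity in degree $0$, and
\begin{align*}
\beta[A_1,\ldots,A_n]&=\sum_{\sigma\in S_n}\epsilon(\sigma)\,
[A_{\sigma(1)},\ A_{\sigma(1)}\cup A_{\sigma(2)},\ \ldots,\
A_{\sigma(1)}\cup\cdots\cup A_{\sigma(n)}],\\
\mu[A_1,\ldots,A_n]&=[\min A_1,\ldots,\min A_n].
\end{align*}
\end{defn}

The first sum changes sign when two of the $A_i$ are exchanged, and all its terms
have a repeated entry when two of the $A_i$ are equal. So $\beta$ is well defined,
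and clearly $\mu$ is too.

\begin{lem}\label{L:beta}
The maps $\beta$ and $\mu$ are endomorphisms of the complex of right modules $W$.
One has $\beta(W)\subseteq N$ and $\mu(N)\subseteq L$.
\end{lem}

\begin{proof}
Neither formula depends on the ambient tree, so both maps are natural. The first
inclusion is clear. The second holds because $A\subseteq B$ implies
$\min B\preceq\min A$. As $\mu$ acts entry by entry, it commutes with $d$.

In $d\beta[A_1,\ldots,A_n]$, the terms deleting the $i$-th entry, for $i<n$, cancel
in pairs $\sigma$, $\sigma\circ(i\ \,i{+}1)$. Among the terms deleting the last
entry, consider those with $\sigma(n)=j$. Such a $\sigma$ amounts to an ordering
$\sigma'$ of the other indices, and
$(-1)^n\epsilon(\sigma)=(-1)^j\epsilon(\sigma')$. These terms add up to
$(-1)^j\beta[A_1,\ldots,\widehat{A_j},\ldots,A_n]$. Hence $d\beta=\beta d$.
\end{proof}

\begin{prop}\label{P:key}
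The maps
$$\beta:K\to N,\qquad \mu\beta:K\to L,\qquad \beta:L\to N$$
are homotopy equivalences of complexes of right modules, and the first is the
composite of the other two.
\end{prop}

\begin{proof}
They are chain maps between free resolutions of $b_I$, equal to the identity in
degree $0$. By the comparison theorem they are homotopy equivalences.

The natural chain map $\delta=\beta\mu\beta-\beta:K\to N$ vanishes in degree $0$.
Assume that it vanishes in degree $n-1$, and let $x=[e_1,\ldots,e_n]\in K_n(t)$. By
naturality we may suppose that $E_t=\{e_1,\ldots,e_n\}$. Since
$d\delta x=\delta dx=0$ and $N(t)$ is acyclic, $\delta x$ is the boundary of an
element of $N_{n+1}(t)$. But $N_{n+1}(t)=0$, because a set with $n$ elements has no
chain of $n+1$ non-empty subsets. So $\delta x=0$.
\end{proof}

\section{Comparison of the bar constructions of an operad}\label{S:bar}

It remains to translate proposition \ref{P:key}. Section \ref{S:def} recalls the
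definitions, with the signs of \cite{Liv}. Section \ref{S:dict} matches them with
those of section \ref{S:res}, and section \ref{S:main} concludes.

\subsection{The complexes and the maps}\label{S:def}

Let $\cP$ be a differential graded operad which is connected, meaning that
$\cP(0)=0$ and $\cP(1)=\kk$. It gives a left module
$\cP(t)=\bigotimes_{v\in V_t}\cP(\mathrm{In}(v))$, where $\mathrm{In}(v)$ is the set
of inputs of $v$ and $F_*$ composes along the edges of $F$. We display only the bar
degree and the bar differential. The internal differential of $\cP$ is added by
passing to total complexes. Throughout, $p$ is an element of $\cP(t)$.

\medskip

\noindent{\it The Koszul complex.} Up to a shift, the construction of Ginzburg and
Kapranov in arity $I$ is
$K_n(b_I,\TI,\cP)=\bigoplus_{|E_t|=n}\Lambda^n(\kk[E_t])\otimes\cP(t)$, with
$$d(e_1\wedge\cdots\wedge e_n\otimes p)=\sum_{i=1}^n(-1)^i\,
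e_1\wedge\cdots\wedge\widehat{e_i}\wedge\cdots\wedge e_n\otimes(e_i)_*p.$$

\noindent{\it The normalized bar complex of $\TI$.} The module $N_n(b_I,\TI,\cP)$
has one summand $\cP(t)$ for each tree $t$ and each ordered partition
$(E_1,\ldots,E_n)$ of $E_t$ into non-empty blocks. A symbol with an empty block is
read as zero. The differential is
\begin{multline*}
d((E_1,\ldots,E_n)\otimes p)=
\sum_{i=1}^{n-1}(-1)^i(E_1,\ldots,E_i\cup E_{i+1},\ldots,E_n)\otimes p\\
+(-1)^n(E_1,\ldots,E_{n-1})\otimes(E_n)_*p.
\end{multline*}

\noindent{\it The normalized bar complex of the monoid $\cP$.} Let $\cI$ be the unit
for the composition product. An element of
$B^\circ_{n+1}(\cI,\cP,\cI)(I)=\cP^{\circ(n+1)}(I)$ is a sum of labelled trees with
levels $0,\ldots,n$, counted from the root. Erasing the unary vertices, which carry
the unit, leaves a tree $t\in\TI$ with a {\sl level function}
$\ell:V_t\to\{0,\ldots,n\}$, that is, a function with $\ell(e^-)<\ell(e^+)$ for all
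$e\in E_t$. The unary vertices can be restored in only one way. Thus there is one
summand $\cP(t)$ for each pair $(t,\ell)$, and it is degenerate exactly when $\ell$
misses a value. The normalized complex $N^\circ_{n+1}(\cI,\cP,\cI)(I)$ keeps the
summands with $\ell$ surjective. The two outer faces vanish on these, since they
apply the augmentation to a level containing a vertex of arity at least two. So
$d=\sum_{i=1}^n(-1)^id_i$, where $d_i$ merges the levels $i-1$ and $i$ and composes
along the edges joining them.

\medskip

\noindent{\it The maps.} For $1\leq i\leq n$, put
$$C_i(\ell)=\{e\in E_t\mid \ell(e^-)<i\leq\ell(e^+)\}.$$
These are the sets called $N_i$ in \cite{Liv}. The three maps are
\begin{align*}
\bar\kappa(e_1\wedge\cdots\wedge e_n\otimes p)
&=\sum_{\sigma\in S_n}\epsilon(\sigma)\,(e_{\sigma(1)},\ldots,e_{\sigma(n)})\otimes p,\\
\Phi(e_1\wedge\cdots\wedge e_n\otimes p)
&=\sum_{\sigma\text{ admissible}}\epsilon(\sigma)\,(t,\ell_\sigma)\otimes p,\\
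\bar\psi((t,\ell)\otimes p)
&=\sum_{\sigma\in S_n}\epsilon(\sigma)\,(E_1^\sigma,\ldots,E_n^\sigma)\otimes p,
\qquad E_i^\sigma=C_{\sigma(i)}(\ell)\setminus\bigcup_{j<i}C_{\sigma(j)}(\ell).
\end{align*}
Here $\sigma$ is {\sl admissible} if $e_{\sigma(1)},\ldots,e_{\sigma(n)}$ is a linear
extension of the poset $E_t$. In that case $\ell_\sigma$ takes the value $0$ at the
root vertex and the value $i$ at $e_{\sigma(i)}^+$.

The formula for $\bar\psi$ makes sense on $B^\circ$, where it kills the degenerate
summands. Indeed, if $\ell$ misses a value, then one of the $C_i(\ell)$ is empty or
two consecutive ones are equal, so every term has an empty block.

\subsection{The bar constructions as tensor products}\label{S:dict}

Let $M$ be a left module and let $X$ be $K$, $L$ or $N$. By \eqref{E:free},
\begin{equation}\label{E:tensor}
X_n\otimes_{\TI}M=\bigoplus_{t\in\TI}\overline X_n(t)\otimes M(t).
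\end{equation}
The $i$-th term of the differential has sign $(-1)^i$. It deletes the $i$-th entry
of a bracket and applies $F_*$ to the coefficient, where $F$ is the set of edges
that disappear from the support.

\begin{lem}\label{L:complexes}
The assignments
\begin{align*}
e_1\wedge\cdots\wedge e_n&\mapsto[e_1,\ldots,e_n],\\
(E_1,\ldots,E_n)&\mapsto[E_1,\ E_1\cup E_2,\ \ldots,\ E_1\cup\cdots\cup E_n],\\
(t,\ell)&\mapsto[C_1(\ell),\ldots,C_n(\ell)]
\end{align*}
identify the complexes $K_*(b_I,\TI,\cP)$, $N_*(b_I,\TI,\cP)$ and
$N^\circ_{*+1}(\cI,\cP,\cI)(I)$ with $K\otimes_{\TI}\cP$, $N\otimes_{\TI}\cP$ and
$L\otimes_{\TI}\cP$ respectively.
\end{lem}

\begin{proof}
The first case is \eqref{E:tensor}. In the second, deleting the $i$-th entry merges
$E_i$ with $E_{i+1}$ if $i<n$, and removes $E_n$ from the support if $i=n$, as
required.

For the third, consider the surjections $\ell:V_t\to\{0,\ldots,n\}$ satisfying the
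weak inequalities $\ell(e^-)\leq\ell(e^+)$. They vanish at the root vertex, and
every other vertex is $e^+$ for a unique $e$. So the formula
$U_i=\{e\mid\ell(e^+)\geq i\}$ puts them in bijection with the chains
$U_1\supsetneq\cdots\supsetneq U_n$ of non-empty upper sets of $E_t$. An edge $e$ of
$U_i$ is minimal in $U_i$ exactly when $\ell(e^-)<i$, so that
\begin{equation}\label{E:min}
\min U_i=C_i(\ell).
\end{equation}
These surjections therefore index the basis of $L_n(t)$. The support of
$[C_1(\ell),\ldots,C_n(\ell)]$ is $\{e\mid\ell(e^-)<\ell(e^+)\}$, so the surjective
level functions index the basis of $\overline L_n(t)$. Deleting $C_i(\ell)$ removes
from the support exactly the edges joining level $i-1$ to level $i$. The remaining
cuts are those of the level function obtained by merging these two levels. This is
the face $d_i$.
\end{proof}

\begin{lem}\label{L:maps}
Under these identifications, $\bar\kappa$, $\Phi$ and $\bar\psi$ are obtained by
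applying $-\otimes_{\TI}\cP$ to $\beta:K\to N$, $\mu\beta:K\to L$ and
$\beta:L\to N$ respectively.
\end{lem}

\begin{proof}
For $\bar\kappa$ this is the definition of $\beta$. The same is true for $\bar\psi$,
since $E_1^\sigma\cup\cdots\cup E_i^\sigma=
C_{\sigma(1)}(\ell)\cup\cdots\cup C_{\sigma(i)}(\ell)$ and an empty block corresponds
to a repeated entry.

For $\Phi$, let $E_t=\{e_1,\ldots,e_n\}$ and
$U_i^\sigma=\{e_{\sigma(i)},\ldots,e_{\sigma(n)}\}$. In the definition of $\beta$,
reverse both the list $\sigma(1),\ldots,\sigma(n)$ and the entries of the bracket.
The two signs cancel, and we get
$$\mu\beta[e_1,\ldots,e_n]=\sum_{\sigma\in S_n}\epsilon(\sigma)\,
[\min U_1^\sigma,\ldots,\min U_n^\sigma].$$
If $\sigma$ is not admissible, some $e_{\sigma(i)}$ is not minimal in $U_i^\sigma$.
Then $\min U_i^\sigma=\min U_{i+1}^\sigma$ and the term is zero. If $\sigma$ is
admissible, the $U_i^\sigma$ are the upper sets attached to $\ell_\sigma$, and by
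\eqref{E:min} the bracket is the one corresponding to $(t,\ell_\sigma)$.
\end{proof}

\subsection{The factorization of $\bar\kappa$}\label{S:main}

\begin{thm}[Livernet]\label{T:main}
For every connected differential graded operad $\cP$, the maps
$$K_*(b_I,\TI,\cP)\xrightarrow{\ \Phi\ }N^\circ_{*+1}(\cI,\cP,\cI)(I)
\xrightarrow{\ \bar\psi\ }N_*(b_I,\TI,\cP)$$
are chain maps, and $\bar\psi\Phi=\bar\kappa$. Each of $\Phi$, $\bar\psi$ and
$\bar\kappa$ is a chain homotopy equivalence, and in particular a
quasi-isomorphism.
\end{thm}

\begin{proof}
The functor $-\otimes_{\TI}\cP$, with values in total complexes, preserves chain
maps and chain homotopies. Apply it to proposition \ref{P:key} and use lemmas
\ref{L:complexes} and \ref{L:maps}.
\end{proof}

\begin{ex}
Take the tree of \cite[section 2.5]{Liv}, with three internal edges $e,f,g$ and the
single relation $e<f$. Writing $eg$ for $\{e,g\}$, its three linear extensions give
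$$\mu\beta[e,f,g]=[eg,fg,g]+[eg,e,f]-[eg,fg,f].$$
In the notation of ordered partitions, $\beta$ sends these three signed terms to
$$(g,e,f)-(g,f,e),\qquad (e,f,g)-(e,g,f)-(f,e,g),\qquad (f,g,e).$$
Each ordering of the edges occurs once, with its sign.
\end{ex}

\subsection{The Koszul property of $\TI$}

For $s=t/E$, the normalized bar complex $N(b_s,\TI,b_t)$ has as basis the ordered
partitions of $E$ into non-empty blocks. It is graded by the number of blocks, and
$d(E_1,\ldots,E_n)=\sum_{i=1}^{n-1}(-1)^i(E_1,\ldots,E_i\cup E_{i+1},\ldots,E_n)$. We
recover the theorem of \cite[section 1.4]{Liv}.

\begin{cor}\label{C:Koszul}
The category $\TI$ is Koszul: for $s=t/E$, the homology of $N(b_s,\TI,b_t)$ is
$\Lambda^{|E|}(\kk[E])$, concentrated in degree $|E|$.
\end{cor}

\begin{proof}
Let $u$ be the tree with $E_u=E$. By \eqref{E:tensor}, the complex in question is
$N\otimes_{\TI}b_u$. By proposition \ref{P:key} it is homotopy equivalent to
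$K\otimes_{\TI}b_u$, which is $\Lambda^{|E|}(\kk[E])$ in degree $|E|$.
\end{proof}

\end{document}
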